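\documentclass[10pt]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\NN}{\mathbf N}
\newcommand{\W}{\mathsf W}
\newcommand{\HH}{\mathsf H}
\newcommand{\CC}{\mathsf C^{\bullet}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Rr}{\mathcal R}
\newcommand{\GK}{\mathscr G_K}
\newcommand{\Oe}{\mathcal O_{\mathcal E}}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\At}{\widetilde{\mathbf A}}
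\newcommand{\Bt}{\widetilde{\mathbf B}}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Ainf}{\W(\mathcal O_{C^\flat})}
\newcommand{\be}{\mathbf e}
\newcommand{\cf}{\textit{cf.}\ }
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Gal}{\mathsf{Gal}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Op}{\mathsf{Op}}
\DeclareMathOperator{\id}{id}

\title{\textbf{A Herr complex for Breuil-Kisin extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field. For odd $p$, Zhao computed the Galois cohomology of a $p$-adic representation by a three-term complex attached to a Breuil-Kisin extension of $K$. Besides the \'etale $\varphi$-module $D$ of the representation, this complex involves an auxiliary group, defined by a functional equation inside a much larger module. We remove that group. For every prime $p$ and every uniformizer, we construct an operator $\nabla$ on $D$, given by an explicit power series in $\tau-1$, and a complex $D\to D\oplus D\to D$ which computes Galois cohomology in all degrees, for integral and torsion representations alike. The second differential involves a modified Frobenius, and we prove that it cannot be replaced by a scalar multiple of $\varphi$. We then determine the structure of Zhao's group. Next we show that the same formulas compute Galois cohomology from the overconvergent module and from the module over the Robba ring, and that they apply to non-\'etale modules. Finally, we give a version of each complex with a $\psi$ operator.

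\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$, and let $\GK$ be its absolute Galois group. Using the cyclotomic extension $K_\zeta$, Fontaine \cite{Fon90} described a $p$-adic representation of $\GK$ by a $(\varphi,\Gamma)$-module. Herr \cite{Her98} showed that four copies of this module, joined by $\varphi-1$ and $\gamma-1$, compute the cohomology of the representation. The same formula works over the overconvergent ring and over the Robba ring (\cf \cite{Liu08}, and \cite{GZ24} for arbitrary $k$). Much of its usefulness comes from the fact that every term is one and the same finitely generated module over a ring of Laurent series in one variable.

\smallskip

In integral $p$-adic Hodge theory one works instead with a Breuil-Kisin extension $K_\pi$, generated by a compatible system of $p^n$-th roots of a uniformizer $\pi$ (\cf \cite{Kis06}). A representation $T$ has an \'etale $\varphi$-module $D$ over a Cohen ring $\Oe$ of $k(\!(u)\!)$. Since $K_\pi/K$ is not Galois, the operator $\tau$ which completes the description of $T$ does not preserve $D$: it acts on an extension of scalars $D_\tau$ (\cf \cite{Car13}). Tavares Ribeiro \cite{Tav11} computed the cohomology of $T$ by a four-term complex, and Zhao shortened it as follows.

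\begin{thmintro}[Zhao, \cite{Zha22}]
Assume that $p$ is odd. Let $D_{\tau,0}$ be the group of those $y\in D_\tau$ such that $\gamma(y)=\frac{\tau^{\chi(\gamma)}-1}{\tau-1}(y)$ for all $\gamma\in\Gal(K_\pi K_\zeta/K_\pi)$. Then the complex
\[\Cc_{\varphi,\tau}(T)\colon\quad 0\to D\xrightarrow{(\varphi-1,\,\tau-1)}D\oplus D_{\tau,0}\xrightarrow{(\tau-1)\ominus(\varphi-1)}D_{\tau,0}\to0\]
computes the Galois cohomology of $T$.
\end{thmintro}

The group $D_{\tau,0}$ is not an $\Oe$-submodule of $D_\tau$, and its definition gives little hold on its elements. Gao and Zhao \cite[\S\S1.4--1.5]{GZ24} studied the overconvergent and Robba versions of the problem. For odd $p$ they obtain three-term complexes whose terms are modules over perfect period rings and analogues of $D_{\tau,0}$, and they show that the cohomology becomes wrong if the perfect module is replaced by the overconvergent or Robba $\varphi$-module. For all $p$, they prove that the $(\varphi,N_\nabla)$-complex over the Robba ring, which does have the shape of Herr's complex, computes the larger groups $\varinjlim_n\HH^i(\mathscr G_{K(\pi^{1/p^n})},-)$. None of these complexes both consists of copies of the $\varphi$-module and computes the cohomology of $\GK$. We construct one that does.

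\smallskip

Let $E$ be the Eisenstein polynomial of $\pi$, put $c=pE(u)/E(0)$, and let $\ft$ be the usual period satisfying $\varphi(\ft)=c\ft$. Consider
\[l(X)=\sum_{n\ge0}c\,\varphi(c)\cdots\varphi^{n-1}(c)\frac{X^{p^n}}{p^n},\qquad F(Y)=l^{-1}\big(\ft^{-1}\log(1+Y)\big)=\sum_{n\ge1}a_nY^n.\]
The series $l$ is the logarithm of a formal group over $\W(k)[\![u]\!]$, and the $a_n$ have no power of $p$ in their denominators. Since $\ft^{-1}\log\tau$ is a constant multiple of $N_\nabla$, one can think of $F(\tau-1)$ as an integral substitute for $N_\nabla$. The first part of this work is devoted to the following result.

\begin{thmintro}[\cf theorem \ref{main}]
Let $p$ be any prime, $\pi$ any uniformizer, and $T$ a finitely generated $\ZZ_p$-representation of $\GK$ with \'etale $\varphi$-module $D$. The series $\nabla=\sum_{n\ge1}a_n(\tau-1)^n$ converges on $D$ and maps $D$ to itself. There is a functorial operator $\Phi$ on $D$ with $\nabla\varphi=\Phi\nabla$ such that the complex
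\[\Cc_{\varphi,\nabla}(D)\colon\quad 0\to D\xrightarrow{(\varphi-1,\,\nabla)}D\oplus D\xrightarrow{\nabla\ominus(\Phi-1)}D\to0\]
computes $\HH^i(\GK,T)$ for all $i$, functorially in $T$. Moreover, $[D\xrightarrow{\nabla}D]$ computes $\HH^i(\GK,\W(C^\flat)\otimes_{\ZZ_p}T)$.
\end{thmintro}

The last assertion says that $\nabla$ plays the part of $\gamma-1$ even before Frobenius is taken into account. We have $\Phi=U\varphi U^{-1}$, where $U=\sum a_n(\tau-1)^{n-1}$ and $U^{-1}$ is given by a convergent geometric series. In view of the relation $N_\nabla\varphi=c\varphi N_\nabla$, one might hope for a complex in which $\Phi$ is $c\varphi$. We prove that no functorial complex of this kind exists, whatever scalar is used (\cf proposition \ref{nogo}).

\smallskip

In the second part we embed $\Cc_{\varphi,\nabla}$ in Zhao's complex and parametrize $D_{\tau,0}$ completely (\cf theorem \ref{structure}). In the third part we treat overconvergent coefficients.

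\begin{thmintro}[\cf theorems \ref{oc} and \ref{robba}]
For all $p$, $\pi$ and $k$, the operators $\nabla$ and $\Phi$ act on the overconvergent module $\Dd^\dagger(T)$ and on the module $\Dd^\dagger_{\mathrm{rig}}(T[1/p])$ over the Robba ring. The resulting complexes $\Cc_{\varphi,\nabla}$ compute the Galois cohomology of $T$ and of $T[1/p]$ respectively. More generally, $\Cc_{\varphi,\nabla}$ computes the cohomology of every pro-analytic $(\varphi,\tau)$-module over the Robba ring, \'etale or not.
\end{thmintro}

In the fourth part we replace $\varphi$ by $\psi$ in these complexes (\cf theorem \ref{psi}).

\smallskip

The proofs rest on two facts. First, $U$ identifies the sufficiently analytic elements of $D_{\tau,0}$ with $D$. Second, every element of $D_{\tau,0}$ is analytic up to a coboundary. Several of the ideas come from earlier work. Antieau, Krause and Nikolaus \cite{AKN24} compute the syntomic cohomology of $\mathcal O_K$ by using a linear form to replace a group of cocycles by a copy of the base prism, at the cost of modifying Frobenius. Pentland \cite{Pen25} extends this to reflexive $F$-gauges, and Du and Zhao \cite{DZ26} interpret the equation defining $D_{\tau,0}$ as a prismatic cocycle condition. These works concern crystalline or semistable coefficients, and syntomic cohomology or Selmer groups; our map $U$ is in the same spirit. The choice of $l$ was suggested by Drinfeld's formal group over the prismatization of $\ZZ_p$ \cite{Dri21}, although we use no prismatic theory. Recovering imperfect rings as analytic vectors is done for $K_\pi$ by Gao and Poyeton \cite{GP21}, and in positive or mixed characteristic by Berger and Rozensztajn \cite{BR22}, Porat \cite{Por24} and Yuan \cite{Yua25}. Lemma \ref{ring} and proposition \ref{Dan} are variants of their results with a prescribed radius.

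\chapter*{Notations}
\addcontentsline{toc}{chapter}{Notations}

\subsection*{Extensions of fields}

The prime $p$ is arbitrary. Let $e$ be the absolute ramification index of $K$, let $C$ be the completion of $\overline K$, and let $C^\flat$ be its tilt. Fix $\tilde\pi=(\pi_n)_n$ and $\varepsilon=(\zeta_{p^n})_n$ in $C^\flat$, with $\pi_0=\pi$, $\zeta_1=1$ and $\zeta_p\neq1$. The valuation $v^\flat$ is normalized by $v^\flat(\tilde\pi)=1/e$. Put
\[K_\pi=\bigcup_nK(\pi_n),\qquad K_\zeta=\bigcup_nK(\zeta_{p^n}),\qquad L=K_\pi K_\zeta,\qquad H=\mathscr G_{K_\pi}.\]
Inside $\W(C^\flat)$, put $u=[\tilde\pi]$ and $\Ss=\W(k)[\![u]\!]$, and let $\Oe$ be the $p$-adic completion of $\Ss[1/u]$. As above, $c=pE(u)/E(0)$.

Objects of $\Rep_{\ZZ_p}(\GK)$ are finitely generated over $\ZZ_p$ and may have torsion. For such a $T$, put $M(T)=\W(C^\flat)\otimes_{\ZZ_p}T$, with the weak topology, and $\Dd(T)=(\mathcal O_{\widehat{\mathcal E^{\mathrm{ur}}}}\otimes T)^H\subset M(T)$. By \cite{Fon90}, the functor $\Dd$ is exact, $\Dd(T)$ is an \'etale $\varphi$-module over $\Oe$, and $\W(C^\flat)\otimes_{\Oe}\Dd(T)=M(T)$.

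The topological modules whose cohomology we take are countable inverse limits of discrete $p$-primary torsion modules. We write $\CC(M)$ for the complex of continuous cochains of $\GK$ in $M$. This functor preserves short exact sequences in which the kernel has the induced topology and the surjection is open.

\subsection*{The element $\tau$}

When $p=2$, there may be no element of $\GK$ which fixes $\varepsilon$ and sends $\tilde\pi$ to $\varepsilon\tilde\pi$. The following conventions cover all cases. Let $\chi$ be the cyclotomic character, let $\Gamma=\Gal(K_\zeta/K)$, and let
\[P=\tau^{\ZZ_p}\rtimes\Gamma,\qquad\gamma\tau\gamma^{-1}=\tau^{\chi(\gamma)}.\]
If $g\in\GK$ and $g(\tilde\pi)=\varepsilon^z\tilde\pi$, put $\bar g=\tau^z\cdot g_{|K_\zeta}\in P$. This is a homomorphism with kernel $\mathscr G_L$. It induces a homeomorphism $\GK/H\simeq P/\Gamma$, because the polynomials $X^{p^n}-\pi$ are irreducible. Its image has index $[K_\pi\cap K_\zeta:K]$, which is $1$ for odd $p$ and at most $2$ for $p=2$ (\cf \cite[\S3.2]{GP21}).

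For a topological $\GK$-module $M$, put
\[M_\tau=\{f\colon P\to M\text{ continuous};\ f(\bar gx)=g(f(x))\text{ for }g\in\GK,\ x\in P\},\]
with $P$ acting by right translation. If $\GK\to P$ is onto, evaluation at $1$ identifies $M_\tau$ with $M^{\mathscr G_L}$. In all cases it identifies $(M_\tau)^\Gamma$ with $M^H$, and we regard $M^H$ as contained in $M_\tau$. We still write $[\varepsilon]$ for the function $\tau^z\gamma\mapsto[\varepsilon]^{\chi(\gamma)}$. Then $\tau(u)=[\varepsilon]u$ and $\tau([\varepsilon])=[\varepsilon]$. Finally, put
\[M_{\tau,0}=\Big\{y\in M_\tau;\ (\forall\gamma\in\Gamma)\ \gamma(y)=\tfrac{\tau^{\chi(\gamma)}-1}{\tau-1}(y)\Big\}.\]
For $M=M(T)$ we write $D_\tau$ and $D_{\tau,0}$. When $p$ is odd these are the groups of \cite{Zha22}.

\begin{lemma}\label{cocycles}
The group $M_{\tau,0}$ is naturally identified with the group of continuous cocycles $\GK\to M$ which vanish on $H$. This makes $[M^H\xrightarrow{\tau-1}M_{\tau,0}]$ a subcomplex of $\CC(M)$.
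\end{lemma}

\begin{proof}
The relation $\gamma\tau=\tau^{\chi(\gamma)}\gamma$ shows that the continuous cocycles $\beta\colon P\to M_\tau$ vanishing on $\Gamma$ are the maps $\tau^z\gamma\mapsto\frac{\tau^z-1}{\tau-1}(y)$ with $y\in M_{\tau,0}$. Send $\beta$ to the cocycle $g\mapsto\beta(\bar g)(1)$. Conversely, a cocycle $b$ vanishing on $H$ is a function on $\GK/H=P/\Gamma$, and we put $\beta(x)(x')=b(x'x)-b(x')$. These constructions are mutually inverse, and $(\tau-1)(m)$ corresponds to the coboundary of $m\in M^H$.
\end{proof}

\subsection*{Valuations on period rings}

Let $s>2$ be real. Let $\At_s$ be the ring of those $x=\sum_{n\ge0}p^n[x_n]\in\W(C^\flat)$ with $v^\flat(x_n)+ns\to\infty$. It is complete for $v_s(x)=\inf_n(v^\flat(x_n)+ns)$. Frobenius is an isomorphism $\At_s\to\At_{ps}$, and $v_{ps}(\varphi(x))=pv_s(x)$. A \emph{Banach module} over $\At_s$ or $(\At_s)_\tau$ is a module which is complete for an ultrametric valuation $v$ satisfying $v(ax)\ge v_s(a)+v(x)$. On spaces of functions, tuples or matrices, we use the infimum of the valuations of the entries.

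If $T$ is torsion, any surjection $\ZZ_p^d\to T$ gives $M(T)$ the same quotient valuation $v$, which is therefore $\GK$-invariant. Up to a bounded amount, $v(x)$ is $\sup\{n/e;\ x\in u^n\Ainf\otimes T\}$. Hence $v$ defines the weak topology. Also, up to bounded amounts, it is independent of $s$, is compatible with subrepresentations, and satisfies $v(\varphi(x))=pv(x)$.

We denote by $(\Rt,v)$ any of the following valued rings:
\begin{enumerate}
\item[(a)] $C^\flat$, with $v^\flat$;
\item[(b)] $\At_s$, with $v_s$;
\item[(c)] the completion $\Bt^I$ of $\At_s[1/p]$ for $\min(v_s,v_{s'})$, where $I=[s,s']$.
\end{enumerate}
The field $(C^\flat)^H$ is the completed perfection of $k(\!(u)\!)$, and $u$ is a Teichm\"uller lift. It follows that $\Rt^H$ consists of the series
\[f=\sum_{\alpha\in\ZZ[1/p]}f_\alpha u^\alpha\quad\text{with}\quad v(f_\alpha u^\alpha)\to\infty,\qquad\text{and}\qquad v(f)=\inf_\alpha v(f_\alpha u^\alpha),\]
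where $f_\alpha$ lies in $k$, $\W(k)$ or $\W(k)[1/p]$ respectively (\cf \cite[\S2]{GP21} for the invariants of $\Bt^I$). Let $R\subset\Rt^H$ be the subring of series with integral exponents. In case (a) it is $k(\!(u)\!)$. In case (b) we write $R_s$ for it. In case (c) it is the ring $\Rr^I$ of functions on a closed annulus.

\begin{lemma}[Tate]\label{tate}
\textup{(1)} Let $N$ be a Banach $(\At_s)_\tau$-module with a continuous, isometric, semi-linear action of $\Gamma$. If $x\in N$ and $v(\gamma x-x)\ge a$ for all $\gamma$, there is $x'\in N^\Gamma$ with $v(x-x')\ge a-1$.

\textup{(2)} Let $M$ be a Banach $\At_s$-module with a continuous, isometric, semi-linear action of $\GK$. Then $\HH^1(H,M)=0$, and $[M^H\to M_{\tau,0}]\to\CC(M)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
This is almost \'etale descent (\cf \cite[\S3.2]{Tat67}, \cite[\S3]{BC08}). Let $K'/K$ be an algebraic extension with perfectoid completion, and let $K''/K'$ be finite Galois. The tilt of $\widehat{K''}$ contains an element $\beta$ of trace $1$ with $v^\flat(\beta)\ge-1$. The trace of $[\beta]$ differs from $1$ by an element of valuation at least $s-1$. Dividing $[\beta]$ by it gives $\alpha\in\At_s^{\mathscr G_{K''}}$ of trace $1$, with $v_s(\alpha)\ge-1$.

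As a $\Gamma$-module, $(\At_s)_\tau$ is induced from the module $\At_s^{\mathscr G_L}$ over the open subgroup $\Gal(L/K_\pi)$. So it contains such an $\alpha$ for $\Gamma/\Gamma'$, whenever $\Gamma'$ is a small open subgroup. For $\Gamma'$ small enough, $x_1=\sum_{\gamma\in\Gamma/\Gamma'}\gamma(\alpha x)$, formed with any representatives, satisfies $v(x_1-x)\ge a-1$ and $v(\gamma x_1-x_1)\ge a+1$. Iterating proves (1).

The same averaging shows that a continuous cocycle of $\mathscr G_{K'}$ of positive degree is a coboundary, with a loss of at most $1$ in valuation. For $K'=K_\pi$ this gives $\HH^1(H,M)=0$. When $K'$ is the cyclotomic $\ZZ_p$-extension, Hochschild-Serre gives $\HH^i(\GK,M)=\HH^i(\ZZ_p,M^{\mathscr G_{K'}})=0$ for $i\ge2$. Now (2) follows from lemma \ref{cocycles}.
\end{proof}

\chapter{The complex \texorpdfstring{$\Cc_{\varphi,\nabla}$}{C(phi,nabla)}}

In this chapter we construct $\nabla$ and $\Phi$ and prove the main theorem. The analytic results are proved for the three types of rings at once, as they will be used again in chapter \ref{chapoc}.

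\section{Construction of the complex}

\subsection{The series \texorpdfstring{$F$}{F}}

Put $A=\Ainf_\tau$. The topology defined by $v_s$ on $A$ does not depend on $s$. For $j\ge0$, put $\mu_j=[\varepsilon]^{1/p^j}-1\in A$.

\begin{lemma}\label{period}
There is $\ft\in A$ with the following properties:
\begin{enumerate}
\item[\textup{(1)}] $\varphi(\ft)=c\ft$, and $\gamma(\ft)=\chi(\gamma)\ft$ for $\gamma\in\Gamma$;
\item[\textup{(2)}] $\mu_1/\ft\in A^\times$, and $v_s(\mu_1/\ft-\kappa)>0$ for some $\kappa\in\W(k)^\times$;
\item[\textup{(3)}] $\ft=\tau^z(\ft)\prod_{i\ge0}\varphi^i\big(\tau^z(c)/c\big)$ for $z\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work in $\Ainf$. Both $c$ and $\varphi(\mu_1)/\mu_1$ generate the kernel of the map to $\mathcal O_C$, and $x\mapsto\varphi(x)/x$ is surjective on units. So there is a unit $w$ such that $\ft_\circ=w\mu_1$ satisfies $\varphi(\ft_\circ)=c\ft_\circ$. The product $\lambda=\prod_{i\ge0}\varphi^i(c/p)$ converges to a nonzero element of the domain $\mathbf B^+_{\mathrm{cris}}$, and
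\[\lambda\ft_\circ\in\mathrm{Fil}^1\cap(\mathbf B^+_{\mathrm{cris}})^{\varphi=p}=\QQ_p\log[\varepsilon].\]
Thus $\GK$ acts on $\lambda\ft_\circ$ through $\chi$, and $H$ acts on $\ft_\circ$ through $\chi$. The formula $\ft(\bar g\gamma)=\chi(\gamma)g(\ft_\circ)$ therefore defines an element of $A$, and it satisfies (1).

We have $[\varepsilon]^{a/p}-1\equiv a\mu_1\bmod\mu_1^2$ for $a\in\ZZ_p^\times$. Hence the image of $w$ in $\overline k$ is fixed by $H$, so it lies in $k$. Also, the value of $\ft/\mu_1$ at $\bar g\gamma$ is congruent to $g(w)$ modulo $\mu_1$. This gives (2).

In particular $\mu_0A=\varphi(\ft)A=c\ft A$. So $\tau^z(c)/c\in1+uA$, and the product in (3) converges. It equals $\tau^z(\lambda)/\lambda$. The function $\lambda\ft$ is $\tau^z\gamma\mapsto\chi(\gamma)\lambda\ft_\circ$, which is fixed by $\tau$. This gives (3).
\end{proof}

We fix such a $\ft$. For $j\ge0$ put
\[\ft_j=\varphi^{-j}(\ft),\qquad\rho_j=\frac1{p^j(p-1)},\qquad\eta_j=\frac1{ep^j}.\]
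Since $s>2$, the elements $\ft_j$, $\mu_j$ and $\varphi^{-j}(c)$ are units of $(\At_s)_\tau$. On any Banach module, they shift valuations by exactly $\rho_j$, $p\rho_j$ and $p^{-j}$ respectively.

\begin{lemma}\label{ringB}
There is a subring $B\subset A$ containing $\Ss$ and $\ft$, with $A\cap B[1/p]=B$, which has the following property. For $m\in\ZZ$ and $a\in\ft^mB$, there is a sequence $(x_n)_{n\ge1}$ tending to $0$ in $A$ such that $(\tau-1)^n(a)=u\ft^{m+n}x_n$.
\end{lemma}

\begin{proof}
Let $\mathscr A$ be the set of functions $\NN\to A$ of the form $z\mapsto\sum_{n\ge0}x_n\ft^n\binom zn$, with $x_n\to0$ in $A$. It is an $A$-algebra, because $\binom zi\binom zj$ is an integral combination of the $\binom zn$ with $\max(i,j)\le n\le i+j$. It is $u$-adically complete, and it is stable under $\varphi$ because $\varphi(\ft)=c\ft$. For $a\in A[1/\ft]$ put
\[o_a(z)=\tau^z(a)=\sum_{n\ge0}(\tau-1)^n(a)\binom zn,\]
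and let $B=\{b\in A;\ o_b\in b+u\mathscr A\}$. This is a subring. Suppose $b\in A$ and $pb\in B$, so that $p(\tau-1)^n(b)=u\ft^nx_n$ for $n\ge1$. As $\mathcal O_{C^\flat}$ is a domain, $x_n\in pA$. Moreover $x_n/p\to0$, so $b\in B$.

We have $(\tau-1)^n(u^i)=([\varepsilon]^i-1)^nu^i$. Hence $(\tau-1)^n\Ss\subset u\mu_0^nA=u\ft^nc^nA$ for $n\ge1$. Since $c^n\to0$, this shows that $\Ss\subset B$, and also that $o_c/c\in1+u\mathscr A$. Then $\varphi^i(o_c/c)\in1+u^{p^i}\mathscr A$, and lemma \ref{period} (3) shows that $o_{\ft}/\ft$ belongs to the group $1+u\mathscr A$. Thus $\ft\in B$, and $o_a\in a+u\ft^m\mathscr A$ for $a\in\ft^mB$.
\end{proof}

Recall from the introduction the series $l(X)$ and $F(Y)=l^{-1}(\ft^{-1}\log(1+Y))=\sum_{n\ge1}a_nY^n$. Let $\Gamma$ act on power series through their coefficients and by $\gamma(Y)=(1+Y)^{\chi(\gamma)}-1$.

\begin{lemma}\label{series}
The series $F$ is fixed by $\Gamma$. We have $a_1=\ft^{-1}$ and $a_n\in\ft^{-n}B$ for all $n$.
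\end{lemma}

\begin{proof}
An element $\gamma$ fixes $l$ and multiplies both $\ft$ and $\log(1+Y)$ by $\chi(\gamma)$, so it fixes $F$. Put $h(S)=\ft^{-1}\log(1+\ft S)$. Then $F(\ft S)=l^{-1}(h(S))$ has linear term $S$ and coefficients in $\Ss[\ft][1/p]\subset B[1/p]$. It remains to show that these coefficients lie in $A$.

We use Hazewinkel's functional equation lemma \cite[\S2.2]{Haz78}, for the $p$-torsion free ring $A$ and its Frobenius lift $\varphi$. Say that $f\in S+S^2A[1/p][\![S]\!]$ has type $c$ if $f(S)-\frac cpf^\varphi(S^p)\in A[\![S]\!]$. The lemma states that such an $f$ is the logarithm of a formal group law over $A$, and that $f^{-1}\circ g\in A[\![S]\!]$ whenever $f$ and $g$ have type $c$.

Clearly $l$ has type $c$. Since $\varphi(\ft)=c\ft$, we have
\[h(S)-\frac cph^\varphi(S^p)=\frac1{p\ft}\log\frac{(1+\ft S)^p}{1+c\ft S^p}.\]
As $\ft^{p-1}\equiv c\bmod p$, the fraction is of the form $1+p\ft G$ with $G\in SA[\![S]\!]$. The right-hand side is then $\sum_{n\ge1}(-p\ft)^{n-1}G^n/n\in A[\![S]\!]$. So $h$ has type $c$ as well.
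\end{proof}

\subsection{Analytic vectors}

Let $q$ be a power of $p$, and put $\sigma=\tau^q$ and $Y=\sigma-1$. We take $q=1$ unless we say otherwise; other values are needed only in section \ref{secdec}. In the next definition, proposition and lemma, $q$ is arbitrary.

Let $N$ be a Banach $(\At_s)_\tau$-module with a continuous, isometric, semi-linear action of $\sigma^{\ZZ_p}\rtimes\Gamma$. By continuity, $Y^n(y)\to0$ for all $y\in N$. Put $\delta_\gamma=\frac{\sigma^{\chi(\gamma)}-1}{\sigma-1}\in\ZZ_p[\![Y]\!]^\times$.

\begin{definition}
For $j\ge0$, put
\[N^{(j)}=\{y\in N;\ v(Y^ny)-n\rho_j\to\infty\},\qquad v^{(j)}(y)=\inf_{n\ge0}\big(v(Y^ny)-n\rho_j\big).\]
Put also $Z=\{y\in N;\ (\forall\gamma\in\Gamma)\ \gamma y=\delta_\gamma y\}$ and $Z^{(j)}=Z\cap N^{(j)}$.
\end{definition}

The group $N^{(j)}$ is complete for $v^{(j)}$, and it does not change if $v$ is altered by a bounded amount. It is stable under $\Gamma$, since $\gamma Y\gamma^{-1}=Y\delta_\gamma$. We have $v^{(j)}(Yy)\ge v^{(j)}(y)+\rho_j$, and $y\in N^{(j)}$ if and only if $Yy\in N^{(j)}$. Also $Y(N^\Gamma)\subset Z$. The Leibniz formula
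\begin{equation}\label{leibniz}
Y^n(ay)=\sum_{i=0}^n\binom niY^i(a)\,\sigma^iY^{n-i}(y)
\end{equation}
shows that $N^{(j)}$ is a module over $(\At_s)_\tau^{(j)}$, with $v^{(j)}(ay)\ge v^{(j)}(a)+v^{(j)}(y)$. It also gives
\begin{equation}\label{comm}
v^{(j)}\big(Y^n(ay)-aY^n(y)\big)\ge v^{(j)}(Ya)+(n-1)\rho_j+v^{(j)}(y).
\end{equation}
Put $B_j=\varphi^{-j}(B)$. As $\tau-1$ divides $Y$, lemma \ref{ringB} shows that every $a\in\ft_j^mB_j$ lies in $(\At_s)_\tau^{(j)}$, with
\begin{equation}\label{gain}
v^{(j)}(a)\ge m\rho_j,\qquad v^{(j)}(Ya)\ge(m+1)\rho_j+\eta_j.
\end{equation}

\begin{proposition}\label{U}
For $y\in N^{(j)}$, the series $U_j(y)=\sum_{n\ge1}\varphi^{-j}(a_n)Y^{n-1}(y)$ converges in $N^{(j)}$. The map $U_j\colon N^{(j)}\to N^{(j)}$ is bijective, and $v^{(j)}(U_jy)=v^{(j)}(y)-\rho_j$. It induces a bijection
\[U_j\colon Z^{(j)}\xrightarrow{\ \sim\ }(N^{(j)})^\Gamma.\]
\end{proposition}

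\begin{proof}
For $f=\sum f_nS^n\in B_j[\![S]\!]$, put $\Op(f)=\sum f_n\ft_j^{-n}Y^n$. We have $v^{(j)}(Y^ny)-n\rho_j\to\infty$. So by \eqref{gain} this series converges at each $y\in N^{(j)}$, and $\Op(f)$ does not decrease $v^{(j)}$. If $g=\sum g_mS^m$ is another such series, then $\Op(f)\Op(g)(y)-\Op(fg)(y)$ is the sum over $m$, and then over $n$, of the terms
\[f_n\ft_j^{-n}\Big(Y^n\big(g_m\ft_j^{-m}Y^my\big)-g_m\ft_j^{-m}Y^{n+m}y\Big).\]
By \eqref{comm} and \eqref{gain}, each term has $v^{(j)}\ge v^{(j)}(y)+\eta_j$.

Suppose that $f_0=1$, and take $g=1/f$. Both $1-\Op(f)\Op(g)$ and $1-\Op(g)\Op(f)$ increase $v^{(j)}$ by at least $\eta_j$. Hence $\Op(f)$ is a bijective isometry, with inverse
\[\Op(g)\sum_{i\ge0}\big(1-\Op(f)\Op(g)\big)^i.\]
By lemma \ref{series}, $U_j=\ft_j^{-1}\Op(f)$ for such an $f$. This proves the first assertions.

The invariance of $F$ reads $\sum\gamma(a_n)Y^{n-1}\delta_\gamma^n=\sum a_nY^{n-1}$. Apply $\varphi^{-j}$ to the coefficients, and evaluate at $y\in N^{(j)}$ with all coefficients on the left. Expanding $\delta_\gamma^n$ in powers of $Y$ gives a summable family, since the terms involving $Y^m$ have valuation at least $v(Y^my)-(m+1)\rho_j$. We obtain $\gamma U_j\gamma^{-1}\delta_\gamma=U_j$, that is,
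\[\gamma U_j=U_j\delta_\gamma^{-1}\gamma.\]
So $U_j(y)$ is fixed by $\Gamma$ if and only if $y\in Z$.
\end{proof}

\begin{lemma}\label{ring}
We have $(\Rt_\tau^{(j)})^\Gamma=R[u^{1/qp^j}]$. Every $f$ in this ring satisfies $v(Y^nf)\ge v(f)+np\rho_j$.
\end{lemma}

\begin{proof}
We have $Y^n(u^\alpha)=([\varepsilon]^{q\alpha}-1)^nu^\alpha$, and $\mu_j$ divides $[\varepsilon]^{q\alpha}-1$ if $qp^j\alpha\in\ZZ$. This gives the inequality and one inclusion.

For the other, it suffices to show that a nonzero $f\in\Rt^H$ with no exponent in $\frac1{qp^j}\ZZ$ is not in $\Rt_\tau^{(j)}$. Write $f=\sum_{i>j}g_i$, where $g_i$ collects the exponents with $v_p(q\alpha)=-i$. For these, $[\varepsilon]^{q\alpha}-1\equiv(p^iq\alpha)\mu_i\bmod\mu_i^2$, and $p^iq\alpha$ is an integer prime to $p$. Hence $v(Y^ng_i)=v(g_i)+np\rho_i$.

For real $x\ge0$, put $h(x)=\min_i(v(g_i)+xp\rho_i)$. This function is concave and piecewise linear, and it tends to infinity because $v(g_i)\to\infty$. Suppose the minimum were attained twice at every large integer. Then the slope of $h$ would be divided by at least $p$ at each of them, and $h$ would be bounded. So the minimum is attained only once at infinitely many integers $n$. For these, $v(Y^nf)=h(n)\le v(g_i)+n\rho_j$ for any fixed $i$ with $g_i\neq0$. Thus $f\notin\Rt_\tau^{(j)}$.
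\end{proof}

\begin{proposition}\label{Dan}
Let $T$ be a torsion representation and $N=M(T)_\tau$. Then $(N^{(0)})^\Gamma=\Dd(T)$.
\end{proposition}

\begin{proof}
Let $\be$ be a row of generators of $\Dd(T)$. Since $\Dd(T)$ is \'etale and torsion, $\be=\varphi(\be)Q$ for a matrix $Q$ over $\Ss[1/u]$. Put $w_n=v(Y^n\be)$, so that $w_n\to\infty$. By the Leibniz formula and lemma \ref{ring}, there is a constant $b$ such that
\[w_n\ge\min_{0\le i\le n}\big(pw_i-b+(n-i)p\rho_0\big)\qquad\text{for all }n.\]
Choose $n_0\ge1$ with $(p-1)w_i>b$ for all $i\ge n_0$. If $n\ge n_0$ and $w_n$ is finite, the term $i=n$ exceeds $w_n$ and can be omitted. In the terms with $n_0\le i<n$, we have $pw_i-b\ge w_i$. By induction on $n\ge n_0$,
\[w_n-np\rho_0\ge\min_{i<n_0}(pw_i-b-ip\rho_0).\]
Hence the entries of $\be$ lie in $N^{(0)}$, and $\Dd(T)\subset N^{(0)}$ by lemma \ref{ring}.

Conversely, let $x\in(N^{(0)})^\Gamma$. If $pT=0$, take for $\be$ a basis. The dual basis lies in $\Dd(T^\vee)$, so the first part applies to it. By the Leibniz formula, the coordinates of $x$ lie in $((C^\flat)_\tau^{(0)})^\Gamma=k(\!(u)\!)$.

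In general, this shows that the image of $x$ in $M(T/pT)$ lies in $\Dd(T/pT)$. Subtracting a lift in $\Dd(T)$, we may assume $x\in M(pT)^H$. We conclude by induction on the exponent of $T$.
\end{proof}

\subsection{The complex}

For torsion $T$ and $D=\Dd(T)$, propositions \ref{U} and \ref{Dan} give a functorial bijection $U=U_0\colon Z^{(0)}\to D$. The group $Z^{(0)}$ contains $(\tau-1)D$ and is stable under $\varphi$.

\begin{definition}\label{defcomplex}
We define two $\ZZ_p$-linear operators on $D$ by
\[\nabla=U\circ(\tau-1)=\sum_{n\ge1}a_n(\tau-1)^n,\qquad\Phi=U\circ\varphi\circ U^{-1}.\]
For arbitrary $T\in\Rep_{\ZZ_p}(\GK)$, we define $\nabla$, $\Phi$ and $U^{-1}\colon D\to D_{\tau,0}$ by passing to the limit over the $T/p^mT$. The series for $\nabla$ then converges in the weak topology. We have $\nabla\varphi=\Phi\nabla$, and we let $\Cc_{\varphi,\nabla}(D)$ be the complex
\[0\to D\to D\oplus D\to D\to0\]
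in degrees $0,1,2$, with differentials $x\mapsto((\varphi-1)x,\nabla x)$ and $(y,z)\mapsto\nabla y-(\Phi-1)z$.
\end{definition}

By lemma \ref{cocycles}, the pair $(\id,U^{-1})$ defines a morphism of complexes
\[\iota\colon[D\xrightarrow{\nabla}D]\to\CC(M(T)),\]
which takes the endomorphism $(\varphi,\Phi)$ to $\varphi$.

\begin{theorem}\label{main}
For every $T\in\Rep_{\ZZ_p}(\GK)$, the map $\iota$ is a quasi-isomorphism. It induces functorial isomorphisms
\[\HH^i\big(\Cc_{\varphi,\nabla}(\Dd(T))\big)\simeq\HH^i(\GK,T)\qquad(i\ge0).\]
Inverting $p$ gives the same statement for $\QQ_p$-representations.
\end{theorem}

\begin{example}
Take $T=\ZZ_p$, so that $D=\Oe$. Let $\mathscr F$ be the formal group with logarithm $l$. Put $\omega=F([\varepsilon]-1)=\nabla(u)/u$. This element lies in $\Oe$ and is $c$ times a unit of $A$, so it generates the ideal $E\Ss$. As $F$ is a homomorphism from the multiplicative formal group to $\mathscr F$,
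\[\nabla(u^m)=[m]_{\mathscr F}(\omega)\,u^m\qquad(m\in\ZZ).\]
Operators of this shape, for general formal groups, are studied in \cite{DM23}.
\end{example}

\section{Decompletion of cocycles}\label{secdec}

Let $\Rt$ be of type (a), (b) or (c). Let $M$ be a finite free $\Rt$-module with a continuous semi-linear action of $\GK$ and an $H$-invariant basis $\be$. Then $N=M_\tau$ is free over $\Rt_\tau$ with basis $\be$, and $N^\Gamma=\Rt^H\be$. Put $D_j=R[u^{1/qp^j}]\be$.

Taking the infimum of the coordinate valuation over $\GK$-orbits gives an invariant valuation on $M$, and hence one on $N$. By compactness, the latter differs by a bounded amount from the valuation of the coordinates in $\Rt_\tau$.

\begin{theorem}\label{dec}
Take $q=1$. Assume that $v(Y^n\be)-n\epsilon$ is bounded below for some $\epsilon>0$. Then for all large $j$, we have $(N^{(j)})^\Gamma=D_j$, and $[D_j\xrightarrow{Y}Z^{(j)}]\to\CC(M)$ is a quasi-isomorphism.
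\end{theorem}

In the next three lemmas $q$ is arbitrary, $v$ is the coordinate valuation on $N$, and we assume
\begin{equation}\label{small}
v(Y^n\be)\ge np\rho_0\qquad\text{for all }n\ge0.
\end{equation}
In particular $\sigma^{\ZZ_p}\rtimes\Gamma$ acts isometrically. By lemma \ref{ring} and the Leibniz formula,
\begin{equation}\label{bern}
v(Y^nx)\ge v(x)+np\rho_j\qquad(x\in D_j).
\end{equation}

\begin{lemma}\label{approx}
For all $j\ge0$ we have $(N^{(j)})^\Gamma=D_j$, and
\[v(U_j^{-1}x-\ft_jx)\ge v(x)+\rho_j+\eta_j\qquad(x\in D_j).\]
In particular $v(U_j^{-1}x)=v(x)+\rho_j$, and $Z^{(j)}$ is complete for $v$.
\end{lemma}

\begin{proof}
By \eqref{bern}, $D_j\subset N^{(j)}$, and $v^{(j)}=v$ on $D_j$. Conversely, let $x=\be f\in(N^{(j)})^\Gamma$. Solving the Leibniz formula for $\be Y^n(f)$, we get by induction
\[v(Y^nf)\ge\min_{0\le i\le n}\big(ip\rho_0+v(Y^{n-i}x)\big).\]
As $p\rho_0>\rho_j$, the entries of $f$ lie in $\Rt_\tau^{(j)}$. So $x\in D_j$ by lemma \ref{ring}.

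Let $x\in D_j$. Since $p\rho_j\ge\rho_j+\eta_j$, the estimates \eqref{gain} and \eqref{bern} give $v^{(j)}(Y(\ft_jx))\ge v(x)+2\rho_j+\eta_j$. The first term of the series $U_j(\ft_jx)$ is $x$, and all the other terms therefore have $v^{(j)}\ge v(x)+\eta_j$. Applying $U_j^{-1}$ gives the inequality. Finally, $Z^{(j)}=U_j^{-1}(D_j)$ and $D_j$ is complete.
\end{proof}

\begin{lemma}\label{bounded}
Let $j\ge0$. Every $y\in Z^{(j)}$ can be written $y=y_0+Yx$, with $y_0\in Z^{(0)}$, $x\in D_j$, $v(y_0)\ge v(y)$ and $v(x)\ge v(y)-\rho_0$.
\end{lemma}

\begin{proof}
By induction, it suffices to find such a decomposition with $y_0\in Z^{(j-1)}$, for $j\ge1$. We write $a\approx b$ when $v(a-b)\ge v(y)+\eta$, where $\eta>0$ is a small constant which does not depend on $y$.

By lemma \ref{approx}, $y\approx\ft_jU_j(y)$. The ratio $\ft_{j-1}/\ft_j=\varphi^{-j}(c)$ is a unit of $R[u^{1/p^j}]$. So, with $w=u^{1/qp^j}$, we can write
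\[\ft_jU_j(y)=\ft_{j-1}\sum_{i=0}^{p-1}w^ix_i,\qquad x_i\in D_{j-1},\qquad v(w^ix_i)\ge v(y)-\rho_{j-1}.\]
By lemma \ref{approx} again, $\ft_{j-1}x_0\approx U_{j-1}^{-1}(x_0)$. For $0<i<p$, we have
\[Y(w^ix_i)=([\varepsilon]^{i/p^j}-1)w^ix_i+[\varepsilon]^{i/p^j}w^iY(x_i)\approx i\mu_jw^ix_i\approx i\kappa_j\ft_{j-1}w^ix_i,\]
where $\kappa_j=\varphi^{1-j}(\kappa)\in\W(k)^\times$. The first approximation uses \eqref{bern} for $D_{j-1}$, and the second uses lemma \ref{period} (2). Therefore
\[y\approx U_{j-1}^{-1}(x_0)+Y\Big(\sum_{i=1}^{p-1}(i\kappa_j)^{-1}w^ix_i\Big).\]
The two terms on the right satisfy the required bounds, and the error lies in $Z^{(j)}$. Repeat the construction with the error. The resulting series converge, since $Z^{(j-1)}$ and $D_j$ are complete.
\end{proof}

\begin{lemma}\label{dense}
The union of the $Z^{(j)}$ is dense in $Z$.
\end{lemma}

\begin{proof}
Let $y\in Z$, let $a$ be a real number, and put $J=Y\ZZ_p[\![Y]\!]$. The condition $y\in Z$ says that the map $J\to N$, $f\mapsto(f/Y)(y)$, is $\Gamma$-equivariant. Choose $m\ge1$ with $v(Y^my)\ge a+1$. Consider the element of $\Hom_{\ZZ_p}(J/J^{m+1},N)$ which sends $Y^n$ to $Y^{n-1}y$ for $n\le m$. It is $\Gamma$-invariant up to valuation $a+1$. By lemma \ref{tate} (1), there is an equivariant $\ell\colon J/J^{m+1}\to N$ such that the elements $y_n=\ell(Y^n)$ satisfy
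\[v(y_n-Y^{n-1}y)\ge a\qquad\text{for all }n\ge1.\]
Note that $y_n=0$ for $n>m$.

Extend $\ell$ linearly to $Y\Rt_\tau[Y]/(Y^{m+1})$. By lemma \ref{series}, the powers $F,\ldots,F^m$ form a $\Gamma$-invariant basis of this module, and the matrix expressing $Y,\ldots,Y^m$ in this basis has entries in $B[1/\ft]$. So an equivariant $\ell$ amounts to an arbitrary choice of the values $\ell(F^n)\in N^\Gamma$. The union of the $D_j$ is dense in $N^\Gamma$. Moving these values slightly, we may thus assume that all $y_n$ lie in $N^{(j_0)}$ for some $j_0$.

Put $z_i=y_{i+1}-Yy_i$ for $1\le i\le m$, so that $v(z_i)\ge a$. For a fixed $z\in N^{(j_0)}$, we have $v^{(j)}(z)\to v(z)$ as $j\to\infty$. Choose $j\ge j_0$ with $m\rho_j\le1$ and $v^{(j)}(z_i)\ge a-1$ for all $i$. We have
\[y_n-Y^{n-1}y_1=\sum_{i=1}^{\min(m,n-1)}Y^{n-1-i}z_i,\qquad\text{so}\qquad v^{(j)}(y_n-Y^{n-1}y_1)\ge a-2+(n-1)\rho_j.\]
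The element $x=\sum_{n\le m}\varphi^{-j}(a_n)y_n$ lies in $N^{(j)}$. It is fixed by $\Gamma$, being the image under $\ell$ of an invariant series. The last estimate and \eqref{gain} give $v^{(j)}(x-U_jy_1)\ge a-2-\rho_j$. By proposition \ref{U}, the element $U_j^{-1}(x)$ lies in $Z^{(j)}$, and $v(U_j^{-1}x-y_1)\ge a-2$. Hence $v(U_j^{-1}x-y)\ge a-2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{dec}]
Now $Y=\tau-1$. We mark with a prime the objects attached to $q=p^r$, so that $Y'=\tau^q-1$. In $\ZZ[Y]$ we have $Y'\in(p,Y)^{r+1}$. Hence $v(Y'^n\be)\ge n(r+1)\min(\epsilon,s)-b$, with $b$ independent of $n$ and $r$. We can therefore fix $r$ such that \eqref{small} holds for $Y'$.

We claim that $Z'=Z'^{(0)}+Y'(N^\Gamma)$. By lemma \ref{dense}, an element of $Z'$ is the sum of a sequence in $\bigcup_jZ'^{(j)}$ which tends to $0$. Decompose each term by lemma \ref{bounded}. The two resulting series converge in $Z'^{(0)}$ and in $N^\Gamma$, which proves the claim.

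Next, $Y'\equiv Y^q\bmod p\ZZ[Y]$. So $v(Y^{qn}y)\ge\min_{i\le n}((n-i)s+v(Y'^iy))$, and the same holds with $Y^q$ and $Y'$ exchanged. As $s>\rho_j$, it follows that $N'^{(j)}=N^{(j+r)}$ for all $j\ge0$. Lemma \ref{approx} then gives $(N^{(j)})^\Gamma=D_j$ for $j\ge r$.

Let $y\in Z$. Then $(Y'/Y)(y)\in Z'$, so $(Y'/Y)(y)=y_0+Y'x$ with $y_0\in N'^{(0)}$ and $x\in N^\Gamma$. We get $Y'(y-Yx)=Yy_0\in N'^{(0)}$, so $y-Yx\in N'^{(0)}=N^{(r)}$. Hence, for $j\ge r$, the map
\[Y\colon N^\Gamma/D_j\to Z/Z^{(j)}\]
is surjective. It is injective because $Yx\in N^{(j)}$ implies $x\in N^{(j)}$. Thus $[D_j\to Z^{(j)}]\to[M^H\to M_{\tau,0}]$ is a quasi-isomorphism, and we conclude by lemma \ref{tate} (2).
\end{proof}

\section{Proof of theorem \ref{main}}

Suppose first that $pT=0$. By proposition \ref{Dan}, theorem \ref{dec} applies to $M(T)$, with $\Rt=C^\flat$ and any basis of $\Dd(T)$. The map $\varphi^j$ is a $\GK$-equivariant automorphism of $M(T)$ which multiplies valuations by $p^j$. So it carries $N^{(j)}$ onto $N^{(0)}$, and $[D_j\to Z^{(j)}]$ onto $[\Dd(T)\to Z^{(0)}]$. Hence $\iota$ is a quasi-isomorphism.

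The source and target of $\iota$ are exact functors on torsion representations. By d\'evissage, $\iota$ is a quasi-isomorphism for all torsion $T$. For such a $T$, the sequence
\[0\to T\to M(T)\xrightarrow{\varphi-1}M(T)\to0\]
is exact. Moreover $\varphi-1$ is open, as it is inverted by $-\sum_{i\ge0}\varphi^i$ near $0$. Up to signs, $\Cc_{\varphi,\nabla}(D)$ is the mapping fibre of $(\varphi,\Phi)-1$ on $[D\xrightarrow{\nabla}D]$. We get functorial quasi-isomorphisms
\begin{equation}\label{zigzag}
\Cc_{\varphi,\nabla}(\Dd(T))\longrightarrow\mathsf{Fib}\big(\CC(M(T))\xrightarrow{\varphi-1}\CC(M(T))\big)\longleftarrow\CC(T).
\end{equation}

For general $T$, the map $\iota$ and the maps in \eqref{zigzag} are the inverse limits of those for the $T/p^mT$. All the complexes involved have surjective transition maps, so the limits are quasi-isomorphisms. \qed

\section{An obstruction}

The simplest candidate for a Herr complex would be the total complex of a square
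\begin{equation}\label{square}
\begin{array}{ccc}
D&\xrightarrow{\ \varphi-1\ }&D\\
{\scriptstyle\partial}\big\downarrow&&\big\downarrow{\scriptstyle\partial}\\
D\otimes_{\Oe}\Omega&\xrightarrow{\ \varphi-1\ }&D\otimes_{\Oe}\Omega
\end{array}
\end{equation}
for a fixed $\varphi$-module $\Omega$. When $\Omega$ is free of rank one, this means $\Phi=a\varphi$ for some $a\in\Oe$. Such a complex already fails in degree $0$.

\begin{proposition}\label{nogo}
Let $\Omega$ be a finitely generated $\Oe$-module with a semi-linear endomorphism $\varphi$. Let $\partial_T\colon\Dd(T)\to\Dd(T)\otimes\Omega$ be additive maps which commute with $\varphi$ and are functorial in $T\in\Rep_{\FF_p}(\GK)$. Then there is a $T$ for which the $\HH^0$ of \eqref{square} is not isomorphic to $T^{\GK}$.
\end{proposition}

\begin{proof}
The group $X=(k(\!(u)\!)^{\mathrm{sep}}\otimes\Omega)^{\varphi=1}$ is a finite discrete $H$-module. On $\varphi$-invariants, $\partial_T$ induces a functorial map $n_T\colon T^H\to(T\otimes X)^H$, whose kernel is the $\HH^0$ in question. We may assume $n_{\FF_p}=0$, since otherwise $T=\FF_p$ works. By functoriality, $n_T$ then kills $T^{\GK}$ for every $T$.

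Let $T_m=\FF_p[\GK/\mathscr G_{K(\pi_m)}]$. Identify it with $\FF_p[S]/(S^{p^m})$, so that the trivial coset is $1$ and $h\in H$ acts by $S\mapsto(1+S)^{\chi(h)}-1$. The elements $n_{T_m}(1)$ are compatible. They define an $H$-invariant element of $\FF_p[\![S]\!]\otimes X$, whose constant term is $n_{\FF_p}(1)=0$.

An open subgroup of $H$ acts trivially on $X$, and it acts on $\FF_p[\![S]\!]$ through an infinite group. It fixes no nonconstant series $f$, because $\FF_p(\!(S)\!)$ is finite over $\FF_p(\!(f-f(0))\!)$. Hence $n_{T_1}(1)=0$. As $1\notin T_1^{\GK}$, the finite group $\ker n_{T_1}$ is strictly larger than $T_1^{\GK}$.
\end{proof}

\chapter{Relation with Zhao's complex}

In this chapter we describe the elements of $D_{\tau,0}$. We have $\W(C^\flat)^H=\Oe\oplus\Oe^\perp$, where $\Oe^\perp$ is the weakly closed $\Oe$-submodule generated by the $u^\alpha$ with $\alpha\in\ZZ[1/p]\setminus\ZZ$. For $D=\Dd(T)$, put $D^\perp=\Oe^\perp\otimes_{\Oe}D$, so that $M(T)^H=D\oplus D^\perp$.

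\begin{theorem}\label{structure}
For every $T\in\Rep_{\ZZ_p}(\GK)$, the map
\[D\oplus D^\perp\to D_{\tau,0},\qquad(x,x')\mapsto U^{-1}(x)+(\tau-1)(x')\]
is bijective. The maps $(\id,\id\oplus U^{-1},U^{-1})$ define an injective quasi-isomorphism $\Cc_{\varphi,\nabla}(D)\to\Cc_{\varphi,\tau}(T)$.
\end{theorem}

\begin{proof}
Suppose first that $T$ is torsion. By theorem \ref{main} and lemma \ref{tate} (2), the map
\[\tau-1\colon M(T)^H/D\to D_{\tau,0}/U^{-1}(D)\]
is bijective. This is the first assertion. It also identifies the cokernel of our morphism of complexes with $[M(T)^H/D\xrightarrow{1-\varphi}M(T)^H/D]$. On both $D$ and $M(T)^H$, the operator $\varphi-1$ has kernel $T^H$ and cokernel $\HH^1(H,T)$. This follows from the Artin-Schreier sequence, together with Hilbert 90 for $D$ and lemma \ref{tate} (2) for $M(T)^H$. So the cokernel is acyclic.

The general case follows by passing to the limit over the $T/p^mT$. The transition maps on the groups $D_{\tau,0}$ are surjective by the first assertion.
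\end{proof}

\begin{remark}
This gives another proof of Zhao's theorem, and extends it to $p=2$ with any uniformizer.
\end{remark}

\chapter{Complexes over overconvergent rings and the Robba ring}\label{chapoc}

In this chapter we apply theorem \ref{dec} to the rings of types (b) and (c). Put
\[\Oe^\dagger=\bigcup_sR_s,\qquad\Dd^\dagger(T)=\Dd(T)\cap\bigcup_s(\At_s\otimes_{\ZZ_p}T).\]
We need the following result of Gao and Poyeton (\cf \cite[Theorem 1.1.2 and \S6]{GP21}, and \cite[Lemme 1.3.4]{Poy21} for the second assertion).

\begin{theorem}[Gao-Poyeton]\label{GP}
Let $T$ be free and put $V=T[1/p]$. Then $\Dd^\dagger(T)[1/p]$ has a basis over $\Oe^\dagger[1/p]$ which is also a basis of $\Dd(T)[1/p]$. For every compact interval $I$ with $\min I$ large enough, the elements of this basis are locally analytic vectors of $(\Bt^I\otimes V)^{\mathscr G_L}$ for $\Gal(L/K)$.
\end{theorem}

The elements $(\tau-1)^n(x)$ are the Mahler coefficients of $z\mapsto\tau^z(x)$. By Amice's theorem \cite{Ami64}, the valuations of the Mahler coefficients of a locally analytic function grow at least linearly. So a locally analytic $H$-invariant basis satisfies the hypothesis of theorem \ref{dec}.

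\section{The overconvergent complex}

\begin{theorem}\label{oc}
Let $T\in\Rep_{\ZZ_p}(\GK)$. The operators $\nabla$ and $\Phi$ preserve $\Dd^\dagger(T)$, and the inclusion $\Cc_{\varphi,\nabla}(\Dd^\dagger(T))\to\Cc_{\varphi,\nabla}(\Dd(T))$ is a quasi-isomorphism. In particular, $\Cc_{\varphi,\nabla}(\Dd^\dagger(T))$ computes $\HH^i(\GK,T)$ for all $i$.
\end{theorem}

\begin{lemma}\label{AS}
The map $\varphi-1\colon\At_s\to\At_{ps}$ is surjective and open, with kernel $\ZZ_p$.
\end{lemma}

\begin{proof}
For $x=\sum p^i[x_i]$, put $w_n(x)=\min_{i\le n}v^\flat(x_i)$, so that $v_s(x)=\inf_n(w_n(x)+ns)$. Let $y\in\At_{ps}$. The equation $(\varphi-1)x=y$ has a solution in $\W(C^\flat)$, unique up to $\ZZ_p$. If $w_n(x)<0$, then $w_n(y)=pw_n(x)$. Hence $w_n(x)\ge\min(0,w_n(y)/p)$, and $x\in\At_s$.

Suppose that $v_{ps}(y)\ge2mps$ for some integer $m\ge1$. Then $w_m(y)\ge mps$, and we can choose $x\equiv-\sum_i\varphi^i(y)\bmod p^{m+1}$. This gives $w_m(x)\ge mps$. Together with the previous bound for $n>m$, we get $v_s(x)\ge ms$.
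\end{proof}

\begin{proof}[Proof of theorem \ref{oc}]
The module $\Dd^\dagger(T)$ is the inverse image of $\Dd^\dagger(T/T_{\mathrm{tors}})$ in $\Dd(T)$, so we may assume that $T$ is free. The ring $\Oe^\dagger$ is a discrete valuation ring with completion $\Oe$. By theorem \ref{GP}, a basis $\be$ of $\Dd^\dagger(T)$ is therefore a basis of $\Dd(T)$. Put $M_s=\At_s\otimes T$ and $D^{\dagger,s}=R_s\be$.

Choose $s_0$ large enough that $\be$ is a basis of $M_{s_0}$, that it satisfies the hypothesis of theorem \ref{dec} there, and that the matrix of $\varphi$ lies in $\GL_d(R_{s_0})$. Let $s=p^js_0$ with $j$ large. The isomorphism $\varphi^j\colon M_{s_0}\to M_s$ multiplies valuations by $p^j$, and it takes $D_j$ onto $R_s\varphi^j(\be)=D^{\dagger,s}$. By theorem \ref{dec}, $D^{\dagger,s}=((M_s)_\tau^{(0)})^\Gamma$.

Proposition \ref{U} now gives maps $\nabla\colon D^{\dagger,s}\to D^{\dagger,s}$ and $\Phi\colon D^{\dagger,s}\to D^{\dagger,ps}$. Reducing modulo powers of $p$ shows that they are the restrictions of the operators of definition \ref{defcomplex}. By theorem \ref{dec} again,
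\[\iota\colon[D^{\dagger,s}\xrightarrow{\nabla}D^{\dagger,s}]\to\CC(M_s)\]
is a quasi-isomorphism. By lemma \ref{AS}, the fibre of $\varphi-1\colon\CC(M_s)\to\CC(M_{ps})$ is quasi-isomorphic to $\CC(T)$, compatibly with \eqref{zigzag}. We conclude by taking the inductive limit over $j$.
\end{proof}

\section{The complex over the Robba ring}

Put $\Bt^{[s,\infty)}=\varprojlim_{s'}\Bt^{[s,s']}$ and $\Bt^\dagger_{\mathrm{rig}}=\bigcup_s\Bt^{[s,\infty)}$. Define $\Rr^{[s,\infty)}$ and the Robba ring $\Rr$ in the same way.

\begin{definition}
A \emph{pro-analytic $(\varphi,\tau)$-module over $\Rr$} is a finite free $\Rr$-module $D$ with an isomorphism $\varphi^*D\simeq D$, together with a semi-linear action of $\GK$ on $\Bt^\dagger_{\mathrm{rig}}\otimes_{\Rr}D$ which commutes with $\varphi$, and under which $H$ fixes $D$. We require a basis $\be$ of $D$ and a real number $s_0$ such that the action is defined over $\Bt^{[s_0,\infty)}$ and such that, for every compact interval $I\subset[s_0,\infty)$, the action on $M^I=\Bt^I\be$ is continuous and $\be$ is locally analytic in $M^I$. The groups $\HH^i(D)$ are the cohomology groups of
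\[\varinjlim_s\mathsf{Fib}\big(\CC(M^{[s,\infty)})\xrightarrow{\varphi-1}\CC(M^{[ps,\infty)})\big).\]
\end{definition}

By theorem \ref{GP}, $\Dd^\dagger_{\mathrm{rig}}(V)=\Rr\otimes_{\Oe^\dagger}\Dd^\dagger(T)$ is such a module. More generally, Gao and Zhao attach one to every $(\varphi,\Gamma)$-module over the cyclotomic Robba ring, and they identify its cohomology with that of the $(\varphi,\Gamma)$-module (\cf \cite[\S\S1.2--1.5]{GZ24}). We do not use this last result.

\begin{theorem}\label{robba}
Let $D$ be a pro-analytic $(\varphi,\tau)$-module over $\Rr$. The formulas of definition \ref{defcomplex} define operators $\nabla$ and $\Phi$ on $D$, and there are functorial isomorphisms $\HH^i(\Cc_{\varphi,\nabla}(D))\simeq\HH^i(D)$ for all $i$. If $D=\Dd^\dagger_{\mathrm{rig}}(V)$, these groups are the $\HH^i(\GK,V)$.
\end{theorem}

\begin{proof}
Enlarge $s_0$ so that the matrix of $\varphi$ lies in $\GL_d(\Rr^{[s_0,\infty)})$. Put $D^I=\Rr^I\be$, $I_j=[p^js_0,p^{j+1}s_0]$ and $J_j=\{p^js_0\}$. Apply theorem \ref{dec} to $M^{I_0}$ and $M^{J_0}$, and transport the result by $\varphi^j$ as in the previous proof. We find $j_0$ such that, for $j\ge j_0$ and $I\in\{I_j,J_j\}$, we have $D^I=((M^I)_\tau^{(0)})^\Gamma$ and
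\[\iota\colon[D^I\xrightarrow{\nabla}D^I]\to\CC(M^I)\]
is a quasi-isomorphism. We also get $\Phi\colon D^I\to D^{pI}$. All these maps commute with restriction to the endpoints of $I_j$.

Let $s=p^{j_1}s_0$ with $j_1\ge j_0$. The rings $\Rr^I$ and $\Bt^I$ satisfy the Mayer-Vietoris property for adjacent intervals, and their restriction maps have dense image (\cf \cite[\S5.2]{KL15}). Hence, for $X=D$ and for $X=M$, we have an exact sequence of Fr\'echet spaces
\[0\to X^{[s,\infty)}\to\prod_{j\ge j_1}X^{I_j}\to\prod_{j>j_1}X^{J_j}\to0.\]
So $\nabla$, $\Phi$ and $\iota$ are defined on $D^{[s,\infty)}$. By the open mapping theorem and the five lemma, the map $\iota\colon[D^{[s,\infty)}\to D^{[s,\infty)}]\to\CC(M^{[s,\infty)})$ is a quasi-isomorphism. Taking fibres of $\varphi-1$ and the inductive limit over $j_1$ proves the first assertion.

If $D=\Dd^\dagger_{\mathrm{rig}}(V)$, then $M^{[s,\infty)}=\Bt^{[s,\infty)}\otimes V$ for large $s$. The sequence
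\[0\to\QQ_p\to\Bt^{[s,\infty)}\xrightarrow{\varphi-1}\Bt^{[ps,\infty)}\to0\]
is exact: it expresses that the structure sheaf of the Fargues-Fontaine curve has $\HH^0=\QQ_p$ and $\HH^1=0$ (\cf \cite[\S6.3]{KL15}). Tensoring it with $V$ and applying $\CC$ gives $\HH^i(D)=\HH^i(\GK,V)$.
\end{proof}

\chapter{Complexes with a \texorpdfstring{$\psi$}{psi} operator}

In this chapter, $D$ is either $\Dd(T)$, or $\Dd^\dagger(T)$ with $T$ free, or a pro-analytic $(\varphi,\tau)$-module over $\Rr$. In each case $D=\bigoplus_{i=0}^{p-1}u^i\varphi(D)$, and we put $\psi\big(\sum_iu^i\varphi(x_i)\big)=x_0$.

\begin{proposition}\label{split}
The operator $\Phi$ is injective, $\nabla$ is injective on $D^{\psi=0}$, and $D=\Phi(D)\oplus\nabla(D^{\psi=0})$.
\end{proposition}

\begin{proof}
The operator $\Phi=U\varphi U^{-1}$ is injective because $\varphi$ is. We have shown that $\iota$ is a quasi-isomorphism from $[D\xrightarrow{\nabla}D]$ to $\CC(M(T))$, to $\varinjlim_s\CC(M_s)$ or to $\varinjlim_s\CC(M^{[s,\infty)})$ respectively. Frobenius is an automorphism of each of these targets. So $(\varphi,\Phi)$ is an injective quasi-isomorphism of $[D\xrightarrow{\nabla}D]$ to itself. Its cokernel is acyclic, which means that $\nabla\colon D^{\psi=0}\simeq D/\varphi(D)\to D/\Phi(D)$ is bijective.
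\end{proof}

\begin{definition}
Let $\Psi$ be the left inverse of $\Phi$ which vanishes on $\nabla(D^{\psi=0})$. Then $\Psi\nabla=\nabla\psi$, as one checks on $\varphi(D)$ and on $D^{\psi=0}$. We let $\Cc_{\psi,\nabla}(D)$ be the complex
\[0\to D\xrightarrow{(\psi-1,\,\nabla)}D\oplus D\xrightarrow{\nabla\ominus(\Psi-1)}D\to0.\]
\end{definition}

\begin{theorem}\label{psi}
The maps $(\id,-\psi\oplus\id,-\Psi)$ define a quasi-isomorphism $\Cc_{\varphi,\nabla}(D)\to\Cc_{\psi,\nabla}(D)$.
\end{theorem}

\begin{proof}
The relations $\psi\varphi=\id$, $\Psi\Phi=\id$ and $\Psi\nabla=\nabla\psi$ show that this is a surjective morphism of complexes. Its kernel is $[D^{\psi=0}\xrightarrow{\nabla}D^{\Psi=0}]$, placed in degrees $1$ and $2$. It is acyclic by proposition \ref{split}.
\end{proof}

\end{document}
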